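# Dissimilar Multistage $s$-$t$ Paths: A Smaller Parameter and the Exact Base for Shortest Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dissimilarity variants of Multistage $s$-$t$ Path ask for an $s$-$t$ path with at most $k$ vertices in every snapshot of a temporal graph $\mathcal G$, where consecutive paths may share at most $\ell$ inner vertices, or at most $\ell$ edges. Fluschnik, Niedermeier, Schubert, and Zschoche [ISAAC'20] solved both variants in $2^{O(k)}\cdot|\mathcal G|$ time. We improve this to $2^{O(k-\ell)}\cdot|\mathcal G|$. Allowing a polynomial factor, we obtain the base $27/4+o(1)$ in general and the base $4+\varepsilon$ when shortest paths are sought. For shortest paths in the vertex variant, we prove unconditionally that the optimal base is the square of the optimal base for 3-SAT parameterized by pathwidth. Thus $4$ is optimal if and only if the primal pathwidth SETH holds. Whether base $4$ is attainable for paths with long detours remains open.

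## 1 Introduction

When a network is traversed repeatedly, wear or security concerns may forbid reusing too much of the previous path. Working in the multistage model of Gupta et al. [7], Fluschnik et al. [2] formalized this as follows.

> **V∩V-MstP / E∩E-MstP**
>
> **Input:** A temporal graph $\mathcal G=(V,E_1,\dots,E_\tau)$, distinct $s,t\in V$, and $k,\ell\in\mathbb N_0$.
>
> **Question:** Does each snapshot $G_i=(V,E_i)$ have an $s$-$t$ path $P_i$ with at most $k$ vertices such that any two consecutive paths share at most $\ell$ inner vertices (V∩V), respectively at most $\ell$ edges (E∩E)?

Both problems are NP-hard. The main algorithmic theorem of [2] solves them in $2^{O(k)}\cdot|\mathcal G|$ time, where $|\mathcal G|=|V|+\sum_i|E_i|$. This bound is exponential in the path length even when nearly the whole path may be reused. Its base is unspecified. For $\ell=0$, the method compares all pairs from two families of up to $\binom{3k}{k}$ paths each.

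**Our contributions.** We improve both the parameter and the base. The *detour* of an instance is
$$\sigma=\max_i\bigl(k-1-\operatorname{dist}_{G_i}(s,t)\bigr),$$
so $\sigma=0$ means that shortest paths are sought.

Let $c_{\rm pw}$ be the infimum of all $c\ge1$ such that 3-SAT can be solved in $c^w|\varphi|^{O(1)}$ time, given a path decomposition of width $w$ of the primal graph of the formula $\varphi$. The degree of the polynomial may depend on $c$. Dynamic programming gives $c_{\rm pw}\le2$, and Lampis's *primal pathwidth SETH* [10] states that $c_{\rm pw}=2$.

| Instances | Result | Theorem |
|---|---|---|
| all | $2^{O(k-\ell)}\cdot\lvert\mathcal G\rvert$ time | 3.1 |
| all | $(27/4)^{(1+o(1))(k-\ell)}\cdot\lvert\mathcal G\rvert^{O(1)}$ time | 4.1 |
| detour $\sigma$ | $(c_{\rm pw}^2+\varepsilon)^{k-\ell}(k-\ell)^{O(\sigma)}\cdot\lvert\mathcal G\rvert^{O(1)}$ time | 5.1(i) |
| V∩V with $\sigma=\ell=0$ | no base below $c_{\rm pw}^2$ | 5.1(ii) |

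All algorithms are deterministic and apply to both variants. No entry of the table rests on a complexity assumption.

**Related work.** Closest to ours is the work of Kellerhals et al. [9] on *diverse* multistage problems, where consecutive solutions must have a large symmetric difference. They treat $s$-$t$ paths without a length bound. Their general framework needs a subroutine for a colored exact problem and incurs a polynomial overhead. We borrow their notion of representation, their case distinction on three distant solutions, and their use of two-colorings to certify distance. Funayama et al. [5] study pairwise dissimilar shortest paths in a static graph. Distance layers are a standard tool for bounded detours [1]. Füredi's threshold version of Bollobás's theorem [6] suggests $4^{k-\ell}$ as the natural target.

Section 4 uses the splitting technique of Naor et al. [13] and separating families as in Fomin et al. [3]. The idea of updating such a structure one block at a time comes from Nederlof's dynamic representative sets [14]. Section 5 uses the link between pathwidth and nondeterministic space of Iwata and Yoshida [8]. Its lower bound follows the scheme of grouping variables and propagating their states monotonically [10, 11]. For recent running-time lower bounds based on FPT $\ne$ W[1] instead of the Exponential Time Hypothesis, see [12, 15].

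## 2 Preliminaries

We work on a word RAM. We may assume that $k\le|V|$ and, after a breadth-first search, that every snapshot has an $s$-$t$ path with at most $k$ vertices. Put
$$p=k-1,\qquad d=p-\ell,\qquad \sigma_i=p-\operatorname{dist}_{G_i}(s,t).$$
If $d\le0$, then arbitrary shortest paths form a solution. We therefore assume $d\geq1$ throughout. Inside $O$-terms, $\log d$ means $\log(d+1)$.

**Routes.** A *route* in $G_i$ is a sequence $(v_0,\dots,v_p)$ that starts at $s$, follows edges of $G_i$ until it first reaches $t$, and then waits at $t$. Its *step at position $j$* is $(v_{j-1},v_j)$. Every step has a *label*:

- For V∩V-MstP, a step with $v_j\ne t$ has label $v_j$.
- For E∩E-MstP, a non-waiting step has label $\{v_{j-1},v_j\}$.
- Every other step has the dummy label $*_{i,j}$.

Let $U$ consist of all vertices (respectively edges) and all $*_{i,j}$ with $0\le i\le\tau+1$ and $1\le j\le p$. In formulas, a route or part of a route stands for the vector in $\mathbb Z^U$ counting its labels, and a set stands for its indicator vector. We write $\|\cdot\|$ for the $\ell_1$-norm. Two vectors are *far* if their distance is at least $2d$.

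A route is *simple* if it is a path followed by waiting steps. Its labels then form a $p$-element set. A *schedule* is a sequence $W_1,\dots,W_\tau$ of routes, one per snapshot, in which consecutive routes are far. We always put $W_i=\{*_{i,1},\dots,*_{i,p}\}$ for $i\in\{0,\tau+1\}$. These two sets are far from every route.

**Lemma 2.1.** *An instance is a yes-instance if and only if it has a schedule. Erasing the loops from all routes of a schedule, and waiting correspondingly longer, gives a schedule of simple routes.*

*Proof.* We have $\|W-W'\|=2p-2\sum_u\min(W_u,W'_u)$. Hence two routes are far exactly when $\sum_u\min(W_u,W'_u)\le\ell$. Different snapshots share no dummy label. For simple routes, the sum therefore counts the common inner vertices (respectively edges). Erasing loops does not increase it. ∎

The *route digraph* $H_i$ has a node $(v,j)$ whenever some route in $G_i$ has $v_j=v$, and its arcs are the steps of routes. Thus routes are exactly the paths from $(s,0)$ to $(t,p)$.

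**Observation 2.2.** *The digraph $H_i$ can be built in $O((\sigma_i+1)|E_i|)$ time. The positions of two of its arcs with the same label differ by at most $\sigma_i$.*

*Proof.* For a node $(v,j)$ we have $\operatorname{dist}(s,t)\le\operatorname{dist}(s,v)+p-j$. Hence
$$\operatorname{dist}(s,v)\le j\le\operatorname{dist}(s,v)+\sigma_i.$$
This gives the time bound and the claim for vertex labels. An edge whose closer endpoint has distance $m$ from $s$ occurs only at positions $m+1,\dots,m+1+\sigma_i$. A dummy label has a single position. ∎

## 3 Linear-time fixed-parameter tractability regarding $k-\ell$

**Theorem 3.1.** *V∩V-MstP and E∩E-MstP are solvable in $2^{O(k-\ell)}\cdot|\mathcal G|$ time.*

The proof is given at the end of the section. We show that either three routes suffice for a snapshot, or all its routes are small perturbations of at most two reference routes.

A subfamily $\mathcal F'$ *represents* $\mathcal F\subseteq\mathbb Z^U$ if, for all $x,y\in\mathbb Z^U$, it contains a vector far from both $x$ and $y$ whenever $\mathcal F$ does.

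We use the following result of Fomin et al. [3]. Given $N$ sets of size $a$ and an integer $q$, one can select at most $\binom{a+q}{a}$ of them in $2^{O(a+q)}N^{O(1)}$ time so that every set of size at most $q$ that avoids a given set also avoids a selected set.

**Lemma 3.2.** *Given $2^{O(d)}$ sparsely stored vectors of norm at most $36d$, a representing subfamily of size at most $(36d+1)2^{112d}$ can be computed in $2^{O(d)}$ time.*

*Proof.* Encode $f\in\mathbb Z^U$ by
$$\hat f=\{(u,h):1\le h\le f_u\text{ or }f_u\le h\le-1\},$$
so that $\|f-x\|=|\hat f\triangle\hat x|$. Apply the cited result with $q=76d$, separately for each value of the norm.

Let an input vector $f$ be far from $x$ and $y$. A vector of norm at least $38d$ is far from every input vector. Let $Y$ be the union of the sets $\hat z\setminus\hat f$ over those $z\in\{x,y\}$ with $\|z\|<38d$. Some selected $g$ with $\|g\|=\|f\|$ satisfies $\hat g\cap Y=\emptyset$. For these $z$ we get $\hat g\cap\hat z\subseteq\hat f\cap\hat z$, and hence $\|g-z\|\ge\|f-z\|$. ∎

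**Lemma 3.3.** *If $\sigma_i<d$, then $2^{O(d)}$ routes representing all routes of $G_i$ can be computed in $2^{O(d)}|E_i|$ time.*

*Proof.* Let $\operatorname{out}_Q(W)$ count the steps of a route $W$ whose label does not occur in the route $Q$. Every route has at least $p-\sigma_i$ distinct labels, because it contains an $s$-$t$ path. Since $\|W-Q\|=2\sum_u\max(W_u-Q_u,0)$, we get
$$2\operatorname{out}_Q(W)\le\|W-Q\|\le2\operatorname{out}_Q(W)+2\sigma_i.\tag{1}$$

*References.* Take any route $Q_1$. Search for a route $Q_2$ with $\operatorname{out}_{Q_1}(Q_2)\ge2d$, and put $Q_2=Q_1$ if there is none. Then search for a route $Q_3$ with $\operatorname{out}_{Q_1}(Q_3)\ge2d$ and $\operatorname{out}_{Q_2}(Q_3)\ge2d$. Each search is a reachability test in $H_i$ with at most two counters capped at $2d$.

If $Q_3$ exists, then the three routes have pairwise distance at least $4d$. Every vector is far from at least two of them, so they form a representing family.

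Otherwise, by (1), every route is within distance $6d$ of $Q_1$ or $Q_2$. If $\|Q_1-Q_2\|\le28d$, let $Q_1$ be the only *reference* and put $R=34d$. If not, let both be references and put $R=6d$. In either case every route is within $R$ of a reference, and the triangle inequality gives:

$(*)$ A route within $3R+4d$ of a reference is within $R$ of that reference.

*Offsets.* Fix a reference $Q$. The *offset* of a prefix $W_{\le j}$ is $W_{\le j}-Q_{\le j}$. We claim that if $\|W-Q\|\le R$, then all offsets of $W$ have norm at most $R+2d$.

Indeed, let $L$ be the set of labels of $W_{\le j}$ and $Q_{\le j}$. The offset is the restriction of $(W-Q)-(W_{>j}-Q_{>j})$ to $L$. By Observation 2.2, each of $W_{>j}$ and $Q_{>j}$ has at most $\sigma_i<d$ steps with a label in $L$. The claim follows.

*Dynamic program.* Store the empty prefix at $(s,0)$ and process the arcs of $H_i$ by increasing position. For each arc:

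1. Extend the prefixes stored at its tail.
2. Add those with offset norm at most $R+2d$ to the list at its head.
3. Prune that list by applying Lemma 3.2 to the offsets.

A prefix is stored as its offset and a back pointer, so each arc takes $2^{O(d)}$ time.

Fix $x,y$, and call a route *good* if it is far from both and within $R$ of $Q$. Prefixes of good routes pass the norm test. Suppose that pruning discards the prefix $W_{\le j}$ of a good route $W$. Its offset is far from $z-Q_{\le j}-W_{>j}$ for both $z\in\{x,y\}$, so the same holds for some retained prefix.

Appending $W_{>j}$ to that prefix gives a route far from $x$ and $y$. Its distance from $Q$ is at most $R+2(R+2d)$, so it is good by $(*)$. By induction, a good route is stored at $(t,p)$ if one exists. We output the union of the final lists for the references. ∎

*Proof of Theorem 3.1.* If $\sigma_i\ge d$, a shortest path in $G_i$ has at most $\ell$ edges. Its route is then far from all routes of other snapshots, and we make it the only candidate for $G_i$. Otherwise, take the candidates from Lemma 3.3.

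In any schedule, the routes can be replaced by candidates one at a time. By Lemma 2.1, it thus suffices to consider the paths obtained from the candidates by erasing loops. Comparing all pairs of these paths for snapshots $i$ and $i+1$ takes $2^{O(d)}(|E_i|+|E_{i+1}|)$ time. A reachability test through the compatible pairs decides the instance. ∎

## 4 Base $27/4$ for arbitrary detours

Write $\Lambda$ for any quantity of the form $2^{O(\sqrt d\log d)}|\mathcal G|^{O(1)}$.

**Theorem 4.1.** *V∩V-MstP and E∩E-MstP are solvable in $\binom{3d}{d}\Lambda\le(27/4)^{k-\ell}\Lambda$ time.*

### 4.1 Short certificates of dissimilarity

If $\langle\rho,B-A\rangle\ge2d$ for some $\rho\in\{-1,0,1\}^U$, then $A$ and $B$ are far. We encode such vectors $\rho$ compactly.

Identify $U$ with $\{0,\dots,|U|-1\}$ and fix a prime $\pi$ with $|U|<\pi\le2|U|$. Put $M=4d^2$ and $r=\lceil\sqrt{2d}\rceil$. A *frame* consists of

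- a cyclic interval $J\subseteq U$,
- a hash function $h(u)=(\alpha u\bmod\pi)\bmod M$ with $0<\alpha<\pi$, and
- a partition of $\{0,\dots,M-1\}$ into $r$ intervals, called *buckets*.

There are $\Lambda$ frames. Given sets $A$ and $B$, put $D^+=(B\setminus A)\cap J$ and $D^-=(A\setminus B)\cap J$, and call their elements *critical*. The frame *fits* $(A,B)$ if $|D^+|=|D^-|=d$, the function $h$ is injective on the critical labels, and it maps at most $r$ of them into each bucket.

**Lemma 4.2.** *Every pair of far $p$-element sets has a fitting frame.*

*Proof.* List $A\triangle B$ cyclically and consider all windows of $2d$ consecutive elements. The number of elements of $B\setminus A$ in a window averages $d$ and changes by at most one between adjacent windows. Hence it equals $d$ for some window, which defines $J$.

For random $\alpha$, two labels collide with probability at most $2/M$ [4]. Since $\binom{2d}{2}\cdot2/M<1$, some $h$ is injective on the critical labels. Suitable buckets exist because $r^2\ge2d$. ∎

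For all $a+b\le r$, we precompute a family $\mathcal Z_{a,b}$ of subsets of $\{0,\dots,M-1\}$ with the following property. For all disjoint $X,Y$ of sizes $a,b$, some member contains $X$ and avoids $Y$. We take $\mathcal Z_{0,0}=\{\emptyset\}$.

For $a+b>0$, a random set of density $a/(a+b)$ separates a given pair with probability at least $1/\bigl((r+1)\binom{a+b}{a}\bigr)$. There are at most $M^r$ pairs. Greedy selection by conditional expectations therefore gives, in $M^{O(r)}$ time, a family with
$$|\mathcal Z_{a,b}|\le\binom{a+b}{a}2^{O(\log d)}.\tag{2}$$

A *code* is a frame together with one *entry* $(a,b,Z)$ per bucket, where $Z\in\mathcal Z_{a,b}$. Its *cost* is the product of the numbers $\binom{a+b}{a}$ over its entries. Its *sign vector* $\rho$ is zero outside $J$. For $u\in J$, we put $\rho(u)=1$ if $h(u)$ belongs to the set $Z$ of its bucket, and $\rho(u)=-1$ otherwise. By (2), at most $\Gamma\Lambda$ pairs of codes have cost product at most $\Gamma$.

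**Observation 4.3.** *Let $F$ be a fitting frame. For all $X\subseteq D^+$ and $Y\subseteq D^-$, there is a code $\kappa(F,X,Y)$ with frame $F$ such that:*

1. *its sign vector is $1$ on $X$ and $-1$ on $Y$;*
2. *its cost is at most $\binom{|X|+|Y|}{|X|}$;*
3. *adding or removing one element of $X$ or $Y$ changes at most one entry.*

*Proof.* For each bucket $K$, take the first member of the appropriate family that separates $h(X)\cap K$ from $h(Y)\cap K$. The cost bound follows from Vandermonde's identity. ∎

### 4.2 Building a route in cyclic order

While building a route, we keep one code for the preceding route and one for the following route. The first becomes cheaper as we proceed, and the second more expensive. Starting at a suitable point inside the route balances the two.

Identify $(t,p)$ with $(s,0)$ in $H_i$, so that routes become closed walks of length $p$. An *$(i,j)$-partial schedule* consists of routes $W_1,\dots,W_{i-1}$, consecutive ones being far, and a walk $P$ with $j$ arcs in $H_i$. If $j=p$, we require that $P$ is closed and far from $W_{i-1}$.

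Number the arcs of all route digraphs $0,\dots,N-1$. Give arc $e$ weight $2^e$ if it is a waiting step and weight $2^N+2^e$ otherwise. Distinct arc sets have distinct weights. By Lemma 2.1, the lightest schedule consists of simple routes.

A *record* is a partial schedule together with two codes $\kappa,\kappa'$ of cost product at most $\binom{3d}{d}$. Let $J,J'$ be their intervals and $\rho,\rho'$ their sign vectors. Write $x=W_{i-1}-P$ as $x^+-x^-$, with positive part $x^+$ and negative part $x^-$. The *key* of the record consists of the two end nodes of $P$, the two codes, and the integers
$$\phi=\|x^-\|_J-\langle\rho,x^+\rangle,\qquad\phi'=\langle\rho',P\rangle.$$
Here $\|\cdot\|_J$ is the norm of the restriction to $J$.

**Algorithm 4.4.** Compute tables $T_{i,j}$ of records as follows. In each table, keep only the lightest record for each key.

- $T_{1,0}$ receives all records with $i=1$ and $j=0$.
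- $T_{i,j+1}$ receives all records obtained from one in $T_{i,j}$ by appending an arc to $P$ and changing at most one entry of each code.
- $T_{i+1,0}$ receives all records obtained from one in $T_{i,p}$ by setting $W_i=P$ and starting an empty walk at any node of $H_{i+1}$. The new first code is $\kappa'$, and the new second code is any code of cost $1$.

Accept if and only if $T_{\tau,p}$ is nonempty. ⋄

*Proof of Theorem 4.1.* Each table has at most $\binom{3d}{d}\Lambda$ keys, and each record has at most $\Lambda$ successors. This gives the running time. A record in $T_{\tau,p}$ contains a schedule, so acceptance is correct.

Conversely, let $W_1,\dots,W_\tau$ be the lightest schedule. For $0\le i\le\tau$, fix a frame $F_i$ fitting $(W_i,W_{i+1})$, with critical sets $D_i^\pm$. Consider a snapshot $i$. Put $(A,B,C)=(W_{i-1},W_i,W_{i+1})$, and let $u_1,\dots,u_p$ be the labels of $B$ in order.

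*Choice of the starting point.* The numbers
$$g_m=[u_m\in D_i^-]-[u_m\in D_{i-1}^+]$$
sum to zero. Start immediately after a maximum prefix sum. As in the classical cycle lemma, all cyclic partial sums from there are nonpositive. Let $B_j$ consist of the first $j$ steps in this cyclic order, and let $S_j=B\setminus B_j$. Then
$$a_j+b_j\le d,\qquad\text{where }a_j=|D_{i-1}^+\cap S_j|\text{ and }b_j=|D_i^-\cap B_j|.$$

Define
$$\kappa_j=\kappa(F_{i-1},\,D_{i-1}^+\cap S_j,\,D_{i-1}^-),\qquad
\kappa'_j=\kappa(F_i,\,D_i^+,\,D_i^-\cap B_j).$$
Their cost product is at most
$$\binom{d+a_j}{d}\binom{d+b_j}{d}\le\binom{2d+a_j+b_j}{2d}\le\binom{3d}{d}.$$
Thus $(W_1,\dots,W_{i-1},B_j)$ with these codes is a record, which we call *intended*.

By Observation 4.3, each intended record generates the next one. This also holds across snapshots: $\kappa'_p$ equals the next snapshot's $\kappa_0$, and $\kappa'_0$ has cost $1$. It remains to show that no intended record is discarded.

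*Exchange argument.* For every nonnegative vector $f$, every $z\in\mathbb Z^U$, and every code,
$$\|f-z\|=\|z^-\|+\|f-z^+\|\ge\|z^-\|_J+|\langle\rho,f-z^+\rangle|.\tag{3}$$

Suppose a lighter record has the key of the intended $(i,j)$-record. Let $\tilde A$ be its $(i-1)$-th route (or $W_0$ if $i=1$), and let $\tilde P$ be its walk. Since the end nodes agree, $\tilde B=\tilde P+S_j$ is a route.

Applying (3) with $f=S_j$ and $z=\tilde A-\tilde P$ gives
$$\|\tilde B-\tilde A\|\ge\phi+\langle\rho,S_j\rangle.$$
Evaluate the right side in the intended record. There, $x^-=B_j\setminus A$. The vector $S_j-x^+$ is $1$ on $S_j\setminus A$, is $-1$ on $A\setminus B$, and is zero elsewhere. Within $J$, its nonzero entries agree with $\rho$. Hence the right side equals $|(A\triangle B)\cap J|=2d$.

Likewise, applying (3) to the second code with $f=\tilde P$ and $z=C-S_j$ gives
$$\|\tilde B-C\|\ge\|z^-\|_{J'}+\langle\rho',z^+\rangle-\phi'.$$
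Here $z^-=S_j\setminus C$. The vector $z^+-B_j$ is $1$ on $C\setminus B$, is $-1$ on $B_j\setminus C$, and is zero elsewhere. Hence the right side equals $|(B\triangle C)\cap J'|=2d$.

Completing the lighter record by $S_j,W_{i+1},\dots,W_\tau$ therefore gives a lighter schedule, a contradiction. ∎

## 5 The exact base for shortest paths

**Theorem 5.1.**

(i) *For every $\varepsilon>0$, both problems are solvable in $(c_{\rm pw}^2+\varepsilon)^{k-\ell}(k-\ell)^{O(\sigma)}|\mathcal G|^{O(1)}$ time, where the hidden constants depend on $\varepsilon$.*

(ii) *If V∩V-MstP with $\sigma=\ell=0$ is solvable in $c^k|\mathcal G|^{O(1)}$ time for some $c\ge1$, then $c\ge c_{\rm pw}^2$. The same assumption for E∩E-MstP gives $c\ge c_{\rm pw}$.*

We prove the two parts by reductions in opposite directions.

### 5.1 From paths to formulas

**Lemma 5.2** (cf. [8]). *Fix a nondeterministic polynomial-time Turing machine with a read-only input, a binary main tape, and auxiliary tapes of logarithmic length. Given an input of length $N$ and a number $m\le N^{O(1)}$, one can compute in polynomial time a 3-CNF formula with a path decomposition of width $m+O(\log N)$. The formula is satisfiable if and only if the machine accepts using at most $m$ cells of the main tape.*

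*Proof.* For each time step, introduce $m$ tape bits and $O(\log N)$ control bits. The control bits describe the rest of the configuration and the chosen transition. The next value of a tape bit, and its consistency with that transition, depend only on the bit itself and the control bits.

Thus all constraints involve $O(\log N)$ variables and have CNFs of polynomial size. The decomposition keeps two consecutive sets of control bits while replacing the tape bits one at a time. Splitting long clauses adds a constant to the width. ∎

A linear order of $V$ being given, call a vertex of a path a *setback* if it is smaller than some earlier vertex of the path.

**Proposition 5.3.** *Suppose each snapshot comes with an order of $V$ in which every $s$-$t$ path with at most $k$ vertices has at most $\sigma$ setbacks. For every fixed $q\in\mathbb N$, the instance reduces in $\Lambda$ time to a 3-CNF formula with a path decomposition of width*
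$$(2+4/q)d+O\bigl(\sqrt d\log d+\sigma\log d+\log|\mathcal G|\bigr).$$

*Proof.* For each snapshot, order $U$ as follows. Vertices are ordered as given, edges are ordered by their larger endpoint, and dummy labels come last, by position. Break ties arbitrarily. For $i\in\{0,\tau+1\}$, use any order. The labels of a simple route then increase, except at the steps entering setbacks.

We describe a machine for Lemma 5.2. Its input consists of the route digraphs, these orders, and the families $\mathcal Z_{a,b}$. We pad it to length $\Lambda$, so that a frame occupies only logarithmic space.

*Certificates.* For each $i$, the machine guesses a partition of $U$ into $q$ intervals $U_{i,1},\dots,U_{i,q}$ of the $i$-th order, called *slabs*. The *$i$-cells* are the $q^2$ sets $U_{i,x}\cap U_{i+1,y}$. The machine guesses one code per $i$-cell, all with the same frame. They define a vector $\rho_i\in\{-1,0,1\}^U$, in which each label takes its sign from the code of its cell.

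*Stage $i$.* At the start, the machine holds the slab boundaries for $i-1$ and $i$, the codes of all $(i-1)$-cells, and the number $\langle\rho_{i-1},W_{i-1}\rangle$. For $i=1$, it guesses the boundaries and codes and computes this number.

It then guesses

- the slab boundaries for $i+1$ and the frame of the $i$-cells,
- $q-1$ nodes of $H_i$ that cut $W_i$ into $q$ possibly empty pieces, and
- two lists of at most $\sigma$ triples (cell, hash value, sign), one for the $(i-1)$-cells and one for the $i$-cells.

It checks the first list against the stored codes. Next, it processes $x=1,\dots,q$ in a guessed order:

1. Guess the codes of the $i$-cells $U_{i,x}\cap U_{i+1,y}$, for all $y$.
2. Guess piece $x$ step by step, adding its contributions to $\langle\rho_{i-1},W_i\rangle$ and $\langle\rho_i,W_i\rangle$. A label in $U_{i,x}$ takes its signs from the stored codes. Any other label must have its cell and hash value in each list and takes its signs from there. In both cases, a sign is zero outside the interval $J$ of the respective frame.
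3. Erase the codes of the $(i-1)$-cells $U_{i-1,y}\cap U_{i,x}$, for all $y$.

Finally, the machine checks the second list against the codes of the $i$-cells and verifies
$$\langle\rho_{i-1},W_i-W_{i-1}\rangle\ge2d.$$
It accepts after stage $\tau$.

Each code is guessed only once, and both lists are checked. Hence the computed inner products are correct, and an accepting run describes a schedule.

*Space.* Conversely, take a schedule of simple routes and fitting frames, with critical sets $D_i=D_i^+\cup D_i^-$. Choose the slabs of snapshot $i$ so that each contains at most $\lceil4d/q\rceil$ elements of $D_{i-1}\cup D_i$. Cut $W_i$ so that the labels of piece $x$ lie in $U_{i,x}$, except at setbacks. Put the exceptions in the lists. For each cell, use the code from Observation 4.3 for the critical labels in that cell. Then every check succeeds.

The main tape stores the lists and the indices of the sets $Z$ in the codes. All other data fit on the auxiliary tapes. By (2), a cell with $n$ critical labels needs $n+O(\sqrt d\log d)$ bits.

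Call the sum of these numbers $n$ over all stored codes the *load*. It is $2d$ at both ends of a stage. Processing slab $x$ changes it by
$$|D_i\cap U_{i,x}|-|D_{i-1}\cap U_{i,x}|.$$
Process the slabs with nonpositive change first. Then the load is at most $2d$ between slabs and at most $2d+\lceil4d/q\rceil$ throughout. At most $2q^2$ codes are stored at once, so Lemma 5.2 gives the claimed formula. ∎

*Proof of Theorem 5.1(i).* Order the vertices by their distance from $s$ in $G_i$. On an $s$-$t$ path, the first vertex at each distance $1,\dots,\operatorname{dist}_{G_i}(s,t)$ is not a setback. A path with at most $k$ vertices thus has at most $\sigma_i\le\sigma$ setbacks. Apply Proposition 5.3 with large $q$, and solve the formula with a base sufficiently close to $c_{\rm pw}$. ∎

A series-parallel snapshot with terminals $s,t$ has an order without setbacks, namely a topological order of its natural orientation. For such snapshots, base $4+\varepsilon$ is therefore attained whatever the detour.

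### 5.2 From formulas to paths

We need a path to pass almost two bits per vertex to its successor, using the same vertices through which it received them. Lattice paths achieve this.

Fix a large $b$. Consider lattice paths from $(0,0)$ to $(b,b)$ with unit steps east and north. Let $y_j(\omega)$ be the height of $\omega$ after $j$ steps. Write $\omega\preceq\omega'$ if $y_j(\omega)\le y_j(\omega')$ for all $j$. Let $\operatorname{East}(\omega)$ and $\operatorname{North}(\omega)$ be the sets of starting points of the east and north steps. Define the $b$-element sets
$$X_{2m}(\omega)=\operatorname{North}(\omega)+(-m,m),\qquad
X_{2m+1}(\omega)=\operatorname{East}(\omega)+(-m,m).$$

**Lemma 5.4.** *For every $i$, we have $X_i(\omega)\cap X_{i+1}(\omega')=\emptyset$ if and only if $\omega\preceq\omega'$.*

*Proof.* For even $i$, the sets meet exactly when $\omega$ leaves some common point northward and $\omega'$ leaves it eastward. This puts $\omega$ above $\omega'$. Conversely, if $\omega\not\preceq\omega'$, such a point immediately precedes the first $j$ with $y_j(\omega)>y_j(\omega')$.

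For odd $i$, the sets meet exactly when $\operatorname{East}(\omega)+(1,0)$ meets $\operatorname{North}(\omega')+(0,1)$. This means that $\omega$ enters a common point by an east step and $\omega'$ enters it by a north step. One step earlier, $\omega$ is then above $\omega'$. Conversely, such a point immediately follows the last $j$ with $y_j(\omega)>y_j(\omega')$. ∎

The sets $\operatorname{East}(\omega)$ correspond bijectively to the paths that take one vertex from each layer of the following graph. Its vertices are the points $(x,y)$ with $0\le x<b$ and $0\le y\le b$. Its layers are indexed by $x$. It joins $(x,y)$ to $(x+1,y')$ whenever $y\le y'$.

By transposing and translating, we obtain for each $i$ such a graph for the sets $X_i(\omega)$. We call it the *$i$-th register*. It has $b$ layers and $b(b+1)$ vertices.

Lattice paths with the same area beneath them form an antichain under $\preceq$. There are $b^2+1$ possible areas and $\binom{2b}{b}\ge4^b/(2b+1)$ paths. Hence there is an antichain $\Omega$ of size $2^\beta$ for an integer $\beta=2b-O(\log b)$. Identify $\Omega$ with $\{0,1\}^\beta$.

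**Construction 5.5.** Let $\varphi$ be a 3-CNF formula with a path decomposition of width $w$.

*Grouping.* Divide $w+1$ slots into $g=\lceil(w+1)/\beta\rceil$ groups of at most $\beta$ slots. The contents of each group are described by a *block variable* with domain $\Omega$. Sweep along the decomposition:

- When a Boolean variable enters, assign it a free slot. Replace that group's block variable by a new one, constrained to agree with the old one on all other slots.
- When the variables of a clause are first all present, impose the clause on the current block variables.
- When a Boolean variable leaves, free its slot.

This gives constraints $C_1,\dots,C_m$, each on at most three block variables. They are jointly satisfiable if and only if $\varphi$ is satisfiable. A block variable is *alive* from its first to its last constraint. At most $g+1$ are alive at any index.

*Snapshots.* Each block variable has its own copy of $\mathbb Z^2$ from which its register vertices are taken. For $i\in\{2j-1,2j\}$, snapshot $i$ contains the $i$-th register of every block variable alive at $j$. We make two additions.

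- In snapshot $2j-1$, consider the registers of the variables of $C_j$. Extend each of their vertices $v$ to a path that starts at $v$ and has one new vertex $v^a$ for every tuple $a$ satisfying $C_j$. Edges to the next layer now leave from the end of this path.
- In snapshot $2j$, add a *selector* consisting of one path for each such tuple $a$. This path consists of all $v^a$ where $v$ lies in the register of a variable $z$ of $C_j$ and $v\notin X_{2j-1}(a_z)$. These paths are disjoint and have equal length, so the selector is a layered graph.

In each snapshot, arrange $s$, these layered graphs, and $t$ in series. Join the last layer of each part completely to the first layer of the next. Pad with a path of private vertices so that every snapshot has exactly $k$ layers, where $k=(g+1)b+O_b(1)$. Set $\ell=0$. ⋄

The construction takes polynomial time for fixed $b$. An $s$-$t$ path with at most $k$ vertices visits each layer exactly once, so $\sigma=0$.

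**Lemma 5.6.** *The formula $\varphi$ is satisfiable if and only if Construction 5.5 yields a yes-instance of V∩V-MstP.*

*Proof.* $(\Rightarrow)$ Let $(\omega_z)$ satisfy all constraints. In snapshot $i$, traverse the register of $z$ along $X_i(\omega_z)$. In each selector, take the path of the tuple given by this assignment. Lemma 5.4 excludes common register vertices in consecutive snapshots. The chosen selector path avoids the preceding snapshot's path by its definition.

$(\Leftarrow)$ A solution determines a lattice path $\omega_{z,i}$ for each register. By Lemma 5.4, these paths are nondecreasing in $i$ while $z$ is alive.

Suppose snapshot $2j$ uses the selector path of the tuple $a$. For every variable $z$ of $C_j$, disjointness forces
$$X_{2j-1}(\omega_{z,2j-1})\subseteq X_{2j-1}(a_z).$$
Hence $\omega_{z,2j-1}=a_z\in\Omega$. The values given to $z$ by different constraints are therefore comparable members of an antichain, so they are equal. They form a satisfying assignment. ∎

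*Proof of Theorem 5.1(ii).* We have $k\le(b/\beta)w+O_b(1)$, so the assumed algorithm gives $c_{\rm pw}\le c^{b/\beta}$. Letting $b\to\infty$ yields $c_{\rm pw}^2\le c$.

For E∩E-MstP, replace every inner vertex $v$ by an edge $\{v',v''\}$. In each snapshot containing $v$, attach the preceding layer to $v'$ and the following layer to $v''$. Two paths now share an edge if and only if the original paths share an inner vertex. Since $k$ at most doubles, we get $c_{\rm pw}\le c$. ∎

**Corollary 5.7.** *For V∩V-MstP with $\sigma=0$, an algorithm with running time $(4-\varepsilon)^{k-\ell}|\mathcal G|^{O(1)}$ exists for some $\varepsilon>0$ if and only if the primal pathwidth SETH fails.*

A standard argument (cf. [15]) also shows that the exponent in Theorem 3.1 has the right order. As usual, $o(\cdot)$ is understood effectively.

**Corollary 5.8.** *Unless FPT $=$ W[1], neither problem is solvable in $2^{o(k)}|\mathcal G|^{O(1)}$ time, even if $\sigma=\ell=0$.*

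*Proof.* Multicolored Clique with $\gamma$ colors and $n$ vertices is expressed by a polynomial-size CNF on $\gamma\lceil\log n\rceil$ variables. Splitting its clauses gives a 3-CNF formula of pathwidth $O(\gamma\log n)$. The reductions above then give $k=O(\gamma\log n)$. A running time of $2^{o(k)}|\mathcal G|^{O(1)}$ is bounded by a fixed polynomial once $n$ exceeds a computable function of $\gamma$. ∎

## 6 Conclusion

The exponential cost of dissimilar multistage paths depends only on $k-\ell$, the part of a path that may not be reused. For shortest paths in the vertex variant, each unit of this parameter is exactly as expensive as two units of pathwidth in 3-SAT.

We have not determined the optimal base in two cases. For V∩V-MstP with unrestricted detour, it lies between $c_{\rm pw}^2$ and $27/4$. Proposition 5.3 discards information about a region once the path has passed through it, and long detours allow the path to return. For E∩E-MstP with shortest paths, the optimal base lies between $c_{\rm pw}$ and $c_{\rm pw}^2$, so the edge variant may be strictly easier.
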